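\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\Lie}{\mathfrak L}
\let\al\alpha \let\bt\beta \let\gm\gamma \let\dl\delta
\let\Dl\Delta \let\der\partial

\begin{document}
\title[Radial Schlesinger equations and convergence]{Radial Schlesinger equations and convergence of semisimple WDVV potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of a theorem of G.\,Cotti: every semisimple formal Frobenius manifold over $\C$ with flat unit and Euler field is convergent, with no tameness hypothesis. In canonical coordinates, the radial derivatives of the idempotent projectors are quadratic in the projectors, and the coefficients remain holomorphic when eigenvalues coalesce. Convergence follows from one estimate on truncated power series. The proof also applies to homogeneous semisimple flat $F$-manifolds, where it removes a non-resonance hypothesis from the known convergence theorem.
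\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the convergence of formal power series $\Phi(t^1,\dots,t^n)$ that solve the Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations \cite{Wit90,DVV91}
\[
\sum_{\mu,\nu}\Phi_{\al\bt\mu}\,\eta^{\mu\nu}\,\Phi_{\nu\gm\dl}
=\sum_{\mu,\nu}\Phi_{\dl\bt\mu}\,\eta^{\mu\nu}\,\Phi_{\nu\gm\al},
\qquad \Phi_{1\al\bt}=\eta_{\al\bt}.
\]
Subscripts on $\Phi$ denote partial derivatives, and $(\eta_{\al\bt})$ is a constant symmetric matrix with inverse $(\eta^{\al\bt})$. The equations say that the third derivatives of $\Phi$ define an associative product $\circ$ on vector fields. Holomorphic solutions that are quasi-homogeneous with respect to an \emph{Euler field} $E$ are the potentials of B.\,Dubrovin's Frobenius manifolds \cite{Dub96}.

Gromov--Witten theory and cohomological field theories produce solutions that are a priori only formal \cite{Man99}, and one needs convergence before Dubrovin's analytic theory can be applied to them. Dubrovin suggested that, in the semisimple case, convergence should follow from the differential equations of the theory \cite[\S4.2]{Dub98}. This was confirmed by G.\,Cotti \cite[Th.\,5.1]{Cot20}: \emph{a formal Frobenius manifold over $\C$, with flat unit and Euler field, converges if its algebra at the origin is semisimple.} We give a new proof of this statement, which is Theorem \ref{main} below.

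The delicate case is the one in which the eigenvalues $u_1,\dots,u_n$ of $E\circ$ are not pairwise distinct at the origin. The origin is then called \emph{coalescing}, as opposed to \emph{tame}; see \cite{CDG20}. For the tame case, Cotti refers to a statement in \cite[III.\S7.1]{Man99}. His proof in the general case is indirect. He attaches Stokes data to the origin and solves a family of Riemann--Hilbert--Birkhoff problems. This step is a theorem of B.\,Malgrange \cite{Mal83} at tame points and of C.\,Sabbah \cite{Sab21} at coalescing ones, and Cotti reproves it by analytic Fredholm theory. He then builds an analytic Frobenius manifold from the solution, and identifies it with the formal one through a uniqueness theorem for the Darboux--Egoroff equations. We know of no other earlier proof of the general statement. For particular classes of quantum cohomologies, convergence has been obtained by different methods, see for instance \cite{Iri07,LLYZ26,Mil26,Iri26}.

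Our proof estimates the given series directly. Let $P_1,\dots,P_n$ be the matrices, in a flat frame, of multiplication by the idempotents, and let $A$ be the constant Jacobian matrix of $E$. The series $x_i=u_i-u_i(0)$ are formal coordinates, and the radial field $\theta=\sum_i x_i\,\der/\der x_i$ satisfies
\begin{equation}\label{intro}
\theta(P_j)=\sum_{i\neq j}\frac{x_j-x_i}{u_j-u_i}\,\bigl(P_iAP_j-P_jAP_i\bigr).
\end{equation}
The key observation is that the fraction is holomorphic at $\bm x=0$ in all cases: if $u_i(0)=u_j(0)$, it equals $1$. Every formal solution of a system of this shape converges, for an elementary reason, and the theorem follows. The only outside results we use are Hensel's lemma and the inverse function theorem. In particular, we neither use nor reprove the theorems of Malgrange and Sabbah.

The ingredients are classical. Equation \eqref{intro} is the radial part of the Schlesinger equations. Their relation with tame semisimple Frobenius manifolds is due to Dubrovin \cite{Dub96} and to Yu.I.\,Manin and S.A.\,Merkulov \cite{MM97}; see also \cite{Mil17}. The convergence lemma belongs to a line of results that goes back to Briot and Bouquet \cite{BB56}, and that R.\,G\'erard and Y.\,Sibuya extended to systems with parameters and to Pfaffian systems \cite{GS79}; see also \cite{GG18}. The closest precedent for treating coalescence on the level of power series is Cotti's uniqueness argument \cite[\S5]{Cot20}, which determines the Taylor coefficients recursively but does not estimate them. What we add is that, along the radial direction, the poles cancel and a closed system remains, to which such a convergence lemma applies.

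The metric serves only to show that $A$ is constant, so the same proof works for homogeneous flat $F$-manifolds. For these, convergence was proved in \cite{Cot21} outside the \emph{strictly doubly resonant} case. Theorem \ref{flatF} removes that restriction.

\medskip
\noindent{\bf Structure of the paper.} Section \ref{secrad} proves the convergence lemma. Section \ref{secfrob} fixes the definitions and proves two standard facts. In Section \ref{secconv} we derive \eqref{intro} and prove the main theorem. Section \ref{secapp} treats flat $F$-manifolds.

\section{Formal solutions of radial systems}\label{secrad}

Let $\bm x=(x_1,\dots,x_n)$ and $\theta=\sum_i x_i\,\der/\der x_i$. A series $f=\sum_\nu f_\nu\bm x^\nu\in\C[\![\bm x]\!]$ is \emph{convergent} if $\sum_\nu|f_\nu|r^{|\nu|}<\infty$ for some $r>0$. Convergent series form a ring $\C\{\bm x\}$. If all first partial derivatives of $f$ converge, then so does $f$.

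\begin{lem}\label{BB}
Let $F_1,\dots,F_N$ be polynomials in $N$ variables with coefficients in $\C\{\bm x\}$. If $y_1,\dots,y_N\in\C[\![\bm x]\!]$ satisfy
\[
\theta(y_k)=F_k(y_1,\dots,y_N),\qquad k=1,\dots,N,
\]
then $y_1,\dots,y_N$ are convergent.
\end{lem}

\begin{proof}
For an integer $m\geq0$ and a real $r\geq0$, put $\|f\|_{m,r}:=\sum_{|\nu|\leq m}|f_\nu|r^{|\nu|}$. This is a submultiplicative seminorm on $\C[\![\bm x]\!]$, continuous and non-decreasing in $r$. Since $\theta(\bm x^\nu)=|\nu|\bm x^\nu$, for every integer $M\geq1$ we have
\begin{equation}\label{split}
\|f\|_{m,r}\leq\|f\|_{M,r}+\frac1M\|\theta(f)\|_{m,r}.
\end{equation}
Set $s_m(r):=\max_k\|y_k\|_{m,r}$ and $b:=2+\max_k|y_k(0)|$. The polynomials $F_k$ have finitely many coefficients, all convergent. So, by submultiplicativity, there are $r_0>0$ and an integer $M\geq1$, both independent of $m$, such that
\[
r\leq r_0\ \text{ and }\ s_m(r)\leq b\quad\Longrightarrow\quad\max_k\|F_k(y_1,\dots,y_N)\|_{m,r}\leq M.
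\]
As $s_M(0)=b-2$, we may decrease $r_0$ so that $s_M(r_0)<b-1$. Then \eqref{split} gives
\[
r\leq r_0\ \text{ and }\ s_m(r)\leq b\quad\Longrightarrow\quad s_m(r)\leq s_M(r_0)+1<b.
\]
Thus the continuous function $s_m$, which equals $b-2$ at $r=0$, never takes the value $b$ on $[0,r_0]$. Hence $s_m(r_0)<b$ for all $m$, and every $y_k$ converges.
\end{proof}

\section{Formal Frobenius manifolds}\label{secfrob}

\subsection{Definitions}
Let $H$ be a complex vector space with basis $\Dl_1,\dots,\Dl_n$ and dual coordinates $\bm t=(t^1,\dots,t^n)$. Put $K:=\C[\![\bm t]\!]$ and $H_K:=K\otimes H$. We regard elements of $H_K$ as formal vector fields, through $\Dl_\al\mapsto\der_\al:=\der/\der t^\al$, and let them act entrywise on matrices over $K$. Repeated Greek indices are summed; Latin indices are not.

A non-degenerate symmetric bilinear form $\eta$ on $H$ and a series $\Phi\in K$ define a $K$-bilinear product on $H_K$ by
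\[
\Dl_\al\circ\Dl_\bt:=c_{\al\bt}^\gm\Dl_\gm,\qquad c_{\al\bt}^\gm:=\eta^{\gm\dl}\,\der_\al\der_\bt\der_\dl\Phi .
\]

\begin{defn}
The tuple $(H,\eta,\Phi,e,E)$ is a \emph{formal Frobenius manifold} (over $\C$, with flat unit and Euler field) if $\circ$ is associative with unit $e\in H$, and $E=E^\al\Dl_\al\in H_K$ satisfies
\[
\Lie_E\eta=D\eta\quad\text{for some }D\in\C,\qquad\Lie_Ec=c,
\]
where $\Lie_E$ is the Lie derivative.
\end{defn}

For $X\in H_K$, let $C_X\in M_n(K)$ be the matrix of $X\circ$ in the basis $(\Dl_\al)$, and write $C_\al:=C_{\Dl_\al}$. Let $A$ be the matrix with entries $A^\gm_\bt:=\der_\bt E^\gm$.

\begin{lem}\label{axioms}
A formal Frobenius manifold has the following properties:
\begin{enumerate}
\item[(F1)] $\circ$ is commutative and associative, with unit $e\in H$;
\item[(F2)] $\der_\al C_\bt=\der_\bt C_\al$;
\item[(F3)] $A$ is constant, and $E(C_\al)+A^\bt_\al C_\bt=C_\al+[A,C_\al]$.
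\end{enumerate}
\end{lem}

\begin{proof}
(F1) and (F2) follow from the definitions. The condition on $\Lie_E\eta$ reads $\eta_{\gm\dl}\der_\bt E^\dl+\eta_{\bt\dl}\der_\gm E^\dl=D\eta_{\bt\gm}$. So the expression $\eta_{\gm\dl}\der_\al\der_\bt E^\dl$ is skew in $(\bt,\gm)$. It is also symmetric in $(\al,\bt)$, hence zero, and $A$ is constant. The condition $\Lie_Ec=c$ reads
\[
E(c_{\al\bt}^\gm)+A_\al^\dl c_{\dl\bt}^\gm+A_\bt^\dl c_{\al\dl}^\gm-A_\dl^\gm c_{\al\bt}^\dl=c_{\al\bt}^\gm,
\]
which is the identity in (F3).
\end{proof}

\subsection{Semisimplicity}
Setting $\bm t=0$ gives a product $\circ_0$ on $H$. The structure is \emph{semisimple} if the algebra $(H,\circ_0)$ is isomorphic to $\C^n$.

\begin{lem}\label{idem}
In the semisimple case, $H_K$ has a $K$-basis $\pi_1,\dots,\pi_n$ with $\pi_i\circ\pi_j=\dl_{ij}\pi_i$ and $\sum_i\pi_i=e$.
\end{lem}

\begin{proof}
Choose $v\in H\cong\C^n$ with pairwise distinct components, so that $v$ generates $(H,\circ_0)$. The characteristic polynomial $\chi(w)$ of $C_v$ has simple roots at $\bm t=0$. By Hensel's lemma $\chi(w)=\prod_i(w-w_i)$ with $w_i\in K$, and the differences of the roots are units, so $K[w]/(\chi)\cong K^n$. By Cayley--Hamilton, $w\mapsto v$ defines an algebra map $K[w]/(\chi)\to H_K$. This map of free $K$-modules of rank $n$ is bijective at $\bm t=0$, hence bijective.
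\end{proof}

\section{Convergence of semisimple formal Frobenius manifolds}\label{secconv}

\begin{thm}\label{main}
The potential $\Phi$ of a semisimple formal Frobenius manifold $(H,\eta,\Phi,e,E)$ over $\C$ converges in a neighbourhood of $\bm t=0$.
\end{thm}

We assume nothing about the eigenvalues of $E\circ$ at the origin, and $A$ need not be diagonalizable. The proof is in Section \ref{proof}, after two computations.

\subsection{Canonical coordinates}
Expand each $X\in H_K$ as $X=\sum_iX_i\pi_i$ with $X_i\in K$, and write $E=\sum_iu_i\pi_i$. Put $P_i:=C_{\pi_i}$ and $\U:=C_E$. Then
\[
P_iP_j=\dl_{ij}P_i,\qquad\sum_iP_i=I,\qquad C_X=\sum_iX_iP_i,\qquad\U=\sum_iu_iP_i .
\]

\begin{lem}\label{key}
For all $X\in H_K$ and all $i,j$, we have
\begin{align}
X(u_j)&=X_j,\label{diag}\\
(u_j-u_i)\,P_i\,X(P_j)&=(X_j-X_i)\,P_iAP_j.\label{off}
\end{align}
\end{lem}

\begin{proof}
By (F2), $\der_\al\U=\der_\al(E^\bt C_\bt)=A_\al^\bt C_\bt+E(C_\al)$. So (F3) and $K$-linearity give
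\[
X(\U)=C_X+[A,C_X].
\]
On the other hand, applying $X$ to $\U P_j=u_jP_j$ gives
\[
X(\U)P_j=X(u_j)P_j+(u_jI-\U)X(P_j).
\]
Computing $P_i\,X(\U)P_j$ from each of these two formulas, we get
\[
\dl_{ij}X_jP_j+(X_j-X_i)P_iAP_j=\dl_{ij}X(u_j)P_j+(u_j-u_i)P_i\,X(P_j).
\]
The case $i=j$ is \eqref{diag}, since $P_j\neq0$ and $K$ is a domain. The case $i\ne j$ is \eqref{off}, which is trivial for $i=j$.
\end{proof}

Put $a_i:=u_i(0)$ and $x_i:=u_i-a_i$. By \eqref{diag} we have $\pi_j(x_i)=\dl_{ij}$, so the Jacobian matrix $(\der_\al x_i)$ is invertible. Hence $\bm x=(x_1,\dots,x_n)$ is a formal coordinate system: $K=\C[\![\bm x]\!]$ and $\pi_j=\der/\der x_j$. In particular, the radial field of Section \ref{secrad} is $\theta=\sum_jx_j\pi_j$.

\subsection{The radial Schlesinger equations}
For $i\neq j$, the series $u_j-u_i=a_j-a_i+x_j-x_i$ is non-zero, and we set
\[
\rho_{ij}=\rho_{ji}:=\frac{x_j-x_i}{u_j-u_i}.
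\]
If $a_i\neq a_j$, the denominator is a unit of $\C\{\bm x\}$. If $a_i=a_j$, then $\rho_{ij}=1$. In both cases $\rho_{ij}\in\C\{\bm x\}$.

\begin{prop}\label{radial}
For $j=1,\dots,n$, we have
\begin{equation}\label{rad}
\theta(P_j)=\sum_{i\neq j}\rho_{ij}\,\bigl(P_iAP_j-P_jAP_i\bigr).
\end{equation}
\end{prop}

\begin{proof}
Take $X=\theta$ in \eqref{off}. Since $K$ is a domain, we may cancel $u_j-u_i$:
\[
P_i\,\theta(P_j)=\rho_{ij}P_iAP_j,\qquad i\neq j.
\]
From $\sum_i\theta(P_i)=\theta(I)=0$ we then get
\[
P_j\,\theta(P_j)=-\sum_{i\neq j}P_j\,\theta(P_i)=-\sum_{i\neq j}\rho_{ij}P_jAP_i.
\]
Add these $n$ identities and use $\sum_iP_i=I$.
\end{proof}

\begin{rem}
The same computation with arbitrary $X$ shows that the matrices $R_j:=AP_j$ solve the Schlesinger equations
\[
dR_j=\sum_{i\neq j}[R_i,R_j]\,d\log(u_i-u_j).
\]
At a coalescing point, some of the polar hyperplanes $u_i=u_j$ pass through the origin. The field $\theta$ is tangent to all of those, which explains why \eqref{rad} has no poles.
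\end{rem}

\subsection{Proof of Theorem \ref{main}}\label{proof}
\mbox{}

\smallskip
\noindent{\bf Part I: canonical coordinates.} The right-hand side of \eqref{rad} is a polynomial in the $n^3$ entries of $P_1,\dots,P_n$. Its coefficients lie in $\C\{\bm x\}$, because the $\rho_{ij}$ do and $A$ is constant. By Lemma \ref{BB}, the $P_j$ are convergent series in $\bm x$.

\smallskip
\noindent{\bf Part II: flat coordinates.} We have $\pi_j=P_je$ with $e$ constant, so the series
\[
\frac{\der t^\al}{\der x_j}=\pi_j(t^\al)=(P_je)^\al
\]
converge in $\bm x$. Hence $\bm t(\bm x)$ converges. It vanishes at $\bm x=0$ and has invertible Jacobian there. By the holomorphic inverse function theorem, its formal inverse $\bm x(\bm t)$ converges too. Now \eqref{diag} with $X=\Dl_\al$ gives
\[
C_\al=\sum_j\frac{\der x_j}{\der t^\al}\,P_j\bigl(\bm x(\bm t)\bigr),
\]
so each $C_\al$ converges in $\bm t$. Thus all third derivatives $\der_\al\der_\bt\der_\gm\Phi=\eta_{\gm\dl}c_{\al\bt}^\dl$ converge, and so does $\Phi$.\qed

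\section{Application to flat \texorpdfstring{$F$}{F}-manifolds}\label{secapp}

A \emph{homogeneous formal flat $F$-manifold} over $\C$ \cite{Man05,Cot21} is given by a vector potential $(F^1,\dots,F^n)\in K^n$ and a vector field $E$ with affine components. One requires that the product with structure constants $c_{\al\bt}^\gm:=\der_\al\der_\bt F^\gm$ be associative with a unit $e\in H$, and that $\Lie_Ec=c$. Semisimplicity is defined as before.

\begin{thm}\label{flatF}
The vector potential of a semisimple homogeneous formal flat $F$-manifold over $\C$ converges in a neighbourhood of $\bm t=0$.
\end{thm}

\begin{proof}
Properties (F1)--(F3) hold by definition. Lemma \ref{idem} and the proof in Section \ref{secconv} that the $C_\al$ converge use only these properties and semisimplicity. So the second derivatives of each $F^\gm$ converge, and therefore $F^\gm$ does.
\end{proof}

\begin{rem}
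In \cite[Th.\,6.17]{Cot21} this conclusion is obtained when the structure is not strictly doubly resonant. That hypothesis excludes the existence of $i\neq j$ such that $a_i=a_j$ and the $i$-th and $j$-th conformal dimensions differ by a non-zero integer. Resonances do not affect our argument, because Lemma \ref{BB} estimates a given solution and needs neither an existence nor a uniqueness statement. For the same reason, our argument does not give the description by monodromy data that is also obtained in \cite{Cot21}.
\end{rem}

\end{document}
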